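\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Number Operators and Hilbert's 17th Problem for Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schm\"udgen's question whether every positive element $p$ of a Weyl algebra is a sum of hermitian squares with a denominator. We prove this, in any number of variables, when $p$ is invariant under the natural torus action, i.e.\ is a polynomial in the number operators. In fact we determine exactly which invariant elements have such a representation, and the criterion is decidable. For an arbitrary positive $p$ we obtain a representation of $p+\epsilon p_0$, where $p_0$ is the torus average of $p$ and $\epsilon>0$ is arbitrary. No ellipticity is assumed. The case $\epsilon=0$ remains open in general.
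\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{Weyl algebra} $\W=\W_n$ is the complex $*$-algebra with generators $a_1,\ldots,a_n$ and relations
$$[a_i,a_j]=0,\qquad [a_i,a_j^*]=\delta_{ij}.$$
It acts faithfully on $\C[z_1,\ldots,z_n]$, with $a_i=\partial/\partial z_i$ and with $a_i^*$ as multiplication by $z_i$. The monomials are orthogonal and $\langle z^k,z^k\rangle=k!$. An element $p\in\W$ is called \emph{positive} if $\langle p\varphi,\varphi\rangle\geq 0$ for all polynomials $\varphi$. In the equivalent Schr\"odinger picture, these are the nonnegative partial differential operators on $\R^n$ with polynomial coefficients. The elements
$$N_i=a_i^*a_i$$
are the \emph{number operators}. They commute and satisfy $N_iz^k=k_iz^k$. So a polynomial $p(N)=p(N_1,\ldots,N_n)$ is positive if and only if $p\geq 0$ on $\N^n$, where $\N=\{0,1,\ldots\}$.

All elements of $\Sigma^2\W=\{\sum_jb_j^*b_j\mid b_j\in\W\}$ are positive. The converse fails already for $n=1$, as observed by Woronowicz \cite{wo}. A simple example is $(N_1-1)(N_1-2)$, see \cite{fs,s2}. Artin's solution of Hilbert's 17th problem suggests allowing a denominator, and Schm\"udgen posed the following question in \cite{s2}.

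\begin{problem*}
Let $p\in\W_n$ be positive. Is there some $0\neq c\in\W_n$ with $c^*pc\in\Sigma^2\W_n$?
\end{problem*}

Let us recall what is known. The strict Positivstellensatz of \cite{s1} provides certificates with denominators for operators that are bounded below by a positive constant and have a positive definite leading symbol. Variants are proven in \cite{cim} and \cite{s3}, also under strict positivity assumptions on leading terms. For $n=1$, positive polynomials in the number operator are easy to handle (compare \cite{s2,ss}). They have only finitely many real zeros, and a high power of $a_1^*$ serves as a denominator. The corresponding problem for free skew fields was solved in \cite{vol}.

For $n\geq 2$, polynomials in the number operators behave quite differently. Their positivity is an arithmetic property, and they can be negative on unbounded subsets of $\R_{\geq 0}^n$ that avoid the lattice. For example,
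\begin{equation}\label{pell}
\bigl((N_1+1)^2-2(N_2+1)^2\bigr)^2-1
\end{equation}
is positive because $\sqrt2$ is irrational. It is not elliptic, and its kernel is spanned by the monomials coming from the solutions of Pell's equation. Neither a monomial in the generators nor a polynomial in $N$ works as a denominator (Proposition \ref{nohom}).

In this paper we solve the problem for all polynomials in the number operators and all $n$. We show that $p(N)$ is a sum of hermitian squares with a denominator if and only if the subset of $\R_{\geq0}^n$ where $p$ is negative does not contain arbitrarily large cubes (Theorem \ref{main}). This condition is decidable, although positivity is not.

The polynomials in $N$ are the fixed points of the torus action $a_j\mapsto e^{-i\theta_j}a_j$. By compressing to finite-dimensional subspaces, we extend the result to suitably weighted torus averages of \emph{any} positive element (Theorem \ref{average}). It follows that $p+\epsilon p_0$ has a representation for all $\epsilon>0$, where $p_0$ is the unweighted average. So the answer is also yes for every positive $p$ that dominates a positive multiple of $p_0$ (Corollary \ref{eps}). We do not solve the problem in full, since we cannot remove $\epsilon$ in general.

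Our main tool is an algebraic uncertainty principle (Proposition \ref{slow}). It says that, as far as sums of hermitian squares of fractions can tell, every polynomial in $N$ has infinitesimal logarithmic derivatives. This is modeled on H\"ormander's inequality \cite{hoe}, which bounds $P^{(\alpha)}(D)\varphi$ by $P(D)\varphi$ for functions $\varphi$ with bounded support. His proof uses a bounded coordinate function, and such a function is not available among the fractions of $\W$. We replace it by the resolvent of a weighted shift, and use a positive commutator argument in the tradition of Putnam \cite{put}.

\section{Sums of Squares and Admissible Orderings}

The algebra $\W$ is a Noetherian domain. So it has a skew field of fractions $\D$, and any finitely many elements of $\D$ can be written as $b_jc^{-1}$ with $b_j,c\in\W$, see \cite{mr}. The involution extends to $\D$. Let $\Sigma$ be the set of finite sums of elements $d^*d$ with $d\in\D$. By passing to a common denominator we see that for $p\in\W$
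$$p\in\Sigma\quad\Longleftrightarrow\quad c^*pc\in\Sigma^2\W\ \mbox{ for some } 0\neq c\in\W.$$
In particular $-1\notin\Sigma$. We write $x\preceq y$ if $y-x\in\Sigma$. This relation is preserved under sums and under $x\mapsto d^*xd$, for any $d\in\D$.

From now on we write $z_i=a_i^*$ and $t_i=N_i$. We regard the rational function field $F=\R(t_1,\ldots,t_n)$ as a subfield of $\D$. It consists of hermitian elements. For $\gamma\in\Z^n$ and $f\in F$, the commutation relations give $f(t)z^\gamma=z^\gamma f(t+\gamma)$ and
\begin{equation}\label{shift}
(z^\gamma)^*f(t)\,z^\gamma=w_\gamma(t)f(t+\gamma),\qquad w_\gamma(t)=\prod_{i=1}^n\frac{(t_i+\gamma_i)!}{t_i!}\in F.
\end{equation}
Since $a_i=z_i^{-1}t_i$, each $p\in\W$ is a finite sum
$$p=\sum_{\gamma\in\Z^n}p_\gamma,\qquad p_\gamma=z^\gamma q_\gamma(t)\in\W,\qquad q_\gamma\in\C[t].$$
This defines a grading of $\W$, and the involution maps degree $\gamma$ to degree $-\gamma$. The torus acts by $\sigma_\theta(p)=\sum_\gamma e^{i\gamma\cdot\theta}p_\gamma$, so $p_0\in\C[t]$ is the average of $p$.

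For $S\subseteq\{1,\ldots,n\}$ let $t^S=\prod_{i\in S}t_i$. Let $T\subseteq F$ be the preordering generated by $t_1,\ldots,t_n$, i.e.\ the set of sums of elements $f^2t^S$. We define
$$\M=\{f\in F\mid t^Sf\in\Sigma\ \mbox{ for all } S\}.$$
Then $\M\subseteq\Sigma$, $\M+\M\subseteq\M$ and $T\M\subseteq\M$. We also have $1\in\M$, because $t^S$ is the hermitian square of $\prod_{i\in S}a_i$. Note that we do not know in advance that $\M$ is closed under multiplication.

We call $\eta\in F$ \emph{small} if $\epsilon-\eta^2\in\M$ for all real $\epsilon>0$. An ordering of $F$ is called \emph{admissible} if all $t_i$ are positive and all small elements are infinitesimal, i.e.\ smaller in absolute value than every positive real number.

\begin{lemma}\label{artin}
If $f\in F$ is nonnegative at every admissible ordering, then $f\in\M$.
\end{lemma}
\begin{proof}
We use the theorem of Artin and Schreier: the preordering generated by a subset of a field consists of the elements that are nonnegative at all orderings containing this subset (see \cite[Chapter 1]{bcr}). So $f$ lies in the preordering generated by the $t_i$ and finitely many elements $\epsilon_j-\eta_j^2$, with $\epsilon_j>0$ real and $\eta_j$ small. The element
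$$h=1-\sum_j\eta_j^2/\epsilon_j$$
belongs to $\M$, since the $\eta_j$ are small. An ordering that contains $h$ contains all $\epsilon_j-\eta_j^2$. Thus $f$ is nonnegative at every ordering that contains $T$ and $h$. A second application of the theorem gives $f\in T+Th\subseteq\M$.
\end{proof}

\begin{lemma}\label{large}
The elements $1/t_i$ are small.
\end{lemma}
\begin{proof}
Let $\pi_j(x)=x(x-1)\cdots(x-j+1)$, so that $\pi_j(t_i)=(a_i^j)^*a_i^j$. For $i\notin S$, the element $t^S\pi_j(t_i)$ is a hermitian square, and hence $t^S/\pi_j(t_i)\in\Sigma$. For an integer $m\geq1$ we have
$$\frac1{x-m}=\sum_{j=0}^m\frac{\pi_j(m)}{\pi_{j+1}(x)}.$$
Indeed the $j$-th summand is $r_j-r_{j+1}$, where $r_j=\pi_j(m)/\bigl((x-m)\pi_j(x)\bigr)$ and $r_{m+1}=0$. All numerators are nonnegative, so $t^S/(t_i-m)\in\Sigma$. Then also
$$\frac{t^St_i}{t_i-m}=t^S+\frac{m\,t^S}{t_i-m}\in\Sigma,$$
which shows $1/(t_i-m)\in\M$. We multiply with $(t_i-m)^2(t_i+m)/(mt_i)^2\in T$ and get $m^{-2}-t_i^{-2}\in\M$.
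\end{proof}

\section{An Uncertainty Principle}

We now produce many more small elements. The first lemma is the essential noncommutative step. It says that a function which increases by a definite amount under a shift is bounded away from zero.

\begin{lemma}\label{cut}
Let $\tau=t^S$, $Y\in F$, and let $\kappa>0$ be real. Assume there is some $u\in\D$ with $u\neq 1$ and
$$u^*\tau u\preceq 2\tau,\qquad u^*\tau Yu-\tau Y\succeq\kappa\tau.$$
Then $\tau Y^2\succeq\frac{\kappa^2}{192}\tau$.
\end{lemma}
\begin{proof}
Let $s=(u-1)^{-1}$, so that $us=s+1$. Since $\tau\in\Sigma$, the first assumption gives
$$\tau=(us-s)^*\tau(us-s)\preceq 2s^*u^*\tau us+2s^*\tau s\preceq 6s^*\tau s.$$
The second one gives
$$\kappa s^*\tau s\preceq(s+1)^*\tau Y(s+1)-s^*\tau Ys=s^*\tau Y+\tau Ys+\tau Y.$$
From $(s-2Y/\kappa)^*\tau(s-2Y/\kappa)\in\Sigma$ and $\tau(Y-\kappa/12)^2\in\Sigma$ we get
$$s^*\tau Y+\tau Ys\preceq\frac\kappa2s^*\tau s+\frac2\kappa\tau Y^2,\qquad \tau Y\preceq\frac6\kappa\tau Y^2+\frac\kappa{24}\tau.$$
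Altogether
$$\frac{\kappa}{12}\tau\preceq\frac\kappa2s^*\tau s\preceq\frac8\kappa\tau Y^2+\frac\kappa{24}\tau,$$
and this is the claim.
\end{proof}

Given a polynomial $f$, we would like to apply the lemma to $Y=f/f'$. If the shift is weighted by the square root of $f'(x+k)/f'(x)$, then $Y$ increases by about $k$. But we can only approximate this square root in $F$, and the error is too large where $f/f'$ is very large. So we need a correction term, which is provided by the next lemma.

\begin{lemma}\label{weight}
For each $m\geq1$ there are an integer $K\geq1$ and real numbers $\delta,c,C>0$ with the following property. Let $R\supseteq\R$ be a real closed field and let $g\in R[x]$ have degree $m-1$. Put $h_j=g^{(j+1)}/g^{(j)}$ for $0\leq j\leq m-1$, and
$$E=\frac1{x^2}+\sum_jh_j^2,\qquad V=-\frac1x-\sum_jh_j,\qquad Z=V(V^2+\delta E)^K.$$
Then at every point of $R$ where $x,g,g',\ldots,g^{(m-1)}$ do not vanish, we have
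$$Z^2\leq CE^{2K+1},\qquad Z'-h_0Z\geq cE^{K+1}.$$
\end{lemma}
\begin{proof}
We have $h_{m-1}=0$, and $h_j'=h_jh_{j+1}-h_j^2$ for $j\leq m-2$. So
$$V'=\frac1{x^2}+\frac12h_0^2+\frac12\sum_{j=0}^{m-2}(h_j-h_{j+1})^2$$
is a positive definite quadratic form in $1/x,h_0,\ldots,h_{m-2}$, and $E'$ is a cubic form in the same quantities. Thus there are real $b,B>0$, depending only on $m$, with
$$V'\geq bE,\qquad |E'|\leq BE^{3/2},\qquad V^2+E\leq BE.$$
Choose an integer $K\geq\max(1,B/b^2)$, and then $0<\delta\leq\min\bigl(1,b^2/(KB^2)\bigr)$. With $A=V^2+\delta E$ we have $\delta E\leq A\leq BE$, which gives the first inequality. For the second we compute
$$Z'-h_0Z=A^{K-1}\bigl(V'A+2KV^2V'+K\delta VE'-h_0VA\bigr).$$
Using $|h_0|\leq\sqrt E$ and the arithmetic-geometric mean inequality, we get
\begin{align*}
|h_0VA|&\leq\Bigl(\frac b4E+\frac{V^2}b\Bigr)A\leq\frac b4EA+KbV^2E,\\
|K\delta VE'|&\leq KbV^2E+\frac{K\delta^2B^2}{4b}E^2\leq KbV^2E+\frac b4EA.
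\end{align*}
Since $V'A+2KV^2V'\geq bEA+2KbV^2E$, it follows that
$$Z'-h_0Z\geq\frac b2EA^K\geq\frac b2\delta^KE^{K+1}.\qedhere$$
\end{proof}

\begin{proposition}\label{slow}
Let $0\neq f\in\R[t]$ and $1\leq i\leq n$. Then $\partial_if/f$ is infinitesimal at every admissible ordering.
\end{proposition}
\begin{proof}
We can assume $i=n$. We write $x=t_n$ and denote the derivative with respect to $x$ by a prime. The proof is by induction on the degree $m$ of $f$ in $x$, and the case $m=0$ is trivial. For $m\geq1$ let $g=f'$, define $h_j,E,Z\in F$ as in Lemma \ref{weight}, and put
$$y=\frac fg,\qquad Y=y+y^2Z.$$
By induction and Lemma \ref{large}, $E$ is infinitesimal at every admissible ordering. Our aim is to show that $1/Y$ is small.

Fix an even integer $k>0$ and some $\tau=t^S$. For $v\in F$, let $v_+$ be obtained from $v$ by replacing $x$ with $x+k$. Let $w=(x+1)\cdots(x+k)$, and define $\xi\in F$ by
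$$1+\xi=\frac{g_+}{g}\cdot\frac{\tau}{\tau_+}\cdot\frac{x^k}{w}.$$
Let $q$ be the Taylor polynomial of $\sqrt{1+X}$ of degree $2K+3$ at $X=0$, and put
$$u=z_n^k\,x^{-k/2}q(\xi),\qquad\lambda=\frac{g_+}g\cdot\frac{q(\xi)^2}{1+\xi}.$$
Then $u\neq1$, because $z_n^k\notin F$. By \eqref{shift} we have
\begin{equation}\label{conj}
u^*\tau u=\tau\lambda,\qquad u^*\tau Yu=\tau\lambda Y_+.
\end{equation}
We claim that
\begin{equation}\label{claim}
\lambda\leq2\quad\mbox{and}\quad\lambda Y_+-Y\geq k/2
\end{equation}
at every admissible ordering.

So fix such an ordering, with real closure $R$. We consider $t_1,\ldots,t_{n-1}$ as constants from $R$, and $f,g,y,E,Z,Y$ as rational functions of one variable over $R$. If no argument is written, they are evaluated at the point $x\in R$. We use $O(\cdot)$ for bounds with a real constant, which may depend on $k$, and $o(1)$ for infinitesimal elements.

Let $s\in R$ with $x\leq s\leq x+k$. Each quotient $g^{(j+l)}/g^{(j)}$ with $l\geq1$ is zero or a product of $l$ of the $h$'s. Taylor's formula thus shows
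$$g^{(j)}(s)=g^{(j)}\cdot\bigl(1+O(\sqrt E)\bigr)\quad(0\leq j\leq m-1),$$
and clearly also $s=x\bigl(1+O(\sqrt E)\bigr)$. So none of our functions has a pole on $[x,x+k]$. Moreover $f(s)=f+O(|g|)$, and hence
$$E(s)=E\cdot(1+o(1)),\qquad y(s)=y\cdot(1+o(1))+O(1).$$
We also obtain $\xi=O(\sqrt E)$, so that
\begin{equation}\label{lambda}
\lambda=\frac{g_+}g+O(E^{K+2}).
\end{equation}
In particular $\lambda\leq2$.

Now we differentiate $gY=f+f^2Z/g$. On the whole interval $[x,x+k]$, Lemma \ref{weight} and $|2yZ|\leq\frac14+4y^2Z^2$ give
$$\frac{(gY)'}{g}=1+2yZ+y^2(Z'-h_0Z)\geq\frac34+\frac c2y^2E^{K+1}.$$
Here we have used that $E$ is infinitesimal on the interval and that $2K+1>K+1$. Since $y(s)^2\geq y^2/2-O(1)$, we conclude
$$\frac{(gY)'(s)}{g(x)}\geq\frac23+\frac c8\,y(x)^2E(x)^{K+1}\qquad(x\leq s\leq x+k).$$
The mean value theorem in $R$ yields
$$\frac{g_+}gY_+-Y\geq k\Bigl(\frac23+\frac c8y^2E^{K+1}\Bigr).$$
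We have $Y_+=O(1+y^2)$. By \eqref{lambda}, replacing $g_+/g$ with $\lambda$ changes the left-hand side by $O\bigl(E^{K+2}(1+y^2)\bigr)$, which is infinitesimal compared to the right-hand side. This proves \eqref{claim}.

By Lemma \ref{artin}, the elements $2-\lambda$ and $\lambda Y_+-Y-k/2$ belong to $\M$. In view of \eqref{conj}, we can apply Lemma \ref{cut} with $\kappa=k/2$, and get
$$\tau\bigl(Y^2-k^2/768\bigr)\in\Sigma.$$
The element $Y$ depends neither on $\tau$ nor on $k$. So $Y^2-k^2/768\in\M$ for all even $k$. As $-1\notin\M$ we have $Y\neq0$, and $1/Y$ is indeed small.

Finally, at an admissible ordering the element $Y=y+y^2Z$ is therefore not bounded by any real number, while $Z$ is infinitesimal. So $y$ is not bounded by any real number either, and $f'/f=1/y$ is infinitesimal.
\end{proof}

By a \emph{cube} we mean a set $v+[0,r]^n$. We call a subset of $\R^n$ \emph{thin} if the side lengths $r$ of the cubes that it contains are bounded.

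\begin{corollary}\label{thin}
Let $f\in\R[t]$ and assume that $\{v\in\R_{\geq0}^n\mid f(v)<0\}$ is thin. Then $f$ is nonnegative at every admissible ordering. This applies in particular if $f\geq0$ on $\N^n$.
\end{corollary}
\begin{proof}
Assume $f<0$ at an admissible ordering with real closure $R$. Each quotient $\partial^\beta f/f$ with $\beta\neq0$ is zero or a product of quotients as in Proposition \ref{slow}, and is thus infinitesimal. By Taylor's formula, $f$ is negative on the cube $t+[0,r]^n\subseteq R_{\geq0}^n$, for each real $r>0$. By the Tarski--Seidenberg transfer principle \cite[Chapter 5]{bcr}, there is also a cube of side length $r$ in $\R_{\geq0}^n$ on which $f$ is negative. This contradicts the assumption. For the last statement, note that every unit cube in $\R^n_{\geq0}$ meets $\N^n$.
\end{proof}

\section{The Main Result}

We can now describe the torus invariant elements of $\W$ that are sums of hermitian squares with a denominator.

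\begin{theorem}\label{main}
For $p\in\R[N_1,\ldots,N_n]$ the following are equivalent:
\begin{itemize}
\item[(i)] $c^*pc\in\Sigma^2\W$ for some $0\neq c\in\W$.
\item[(ii)] $c^*pc$ is positive for some $0\neq c\in\W$.
\item[(iii)] The set $\{v\in\R_{\geq0}^n\mid p(v)<0\}$ is thin.
\end{itemize}
In particular, (i) holds whenever $p$ is positive.
\end{theorem}
\begin{proof}
``(i)$\Rightarrow$(ii)'' is clear.

``(ii)$\Rightarrow$(iii)'': Write $c=\sum_\gamma z^\gamma q_\gamma(t)$. Choose $d$ such that $|\gamma_i|\leq d$ and $\deg q_\gamma\leq d$ for all nonzero terms. If (iii) fails, then $p$ is negative on $k+\{0,\ldots,3d\}^n$, for some $k\in\N^n$. A nonzero polynomial of degree at most $d$ does not vanish on all of $k+\{d,\ldots,2d\}^n$. So for some $l$ in this set
$$\varphi:=c\,z^l=\sum_\gamma q_\gamma(l)z^{l+\gamma}\neq0.$$
All monomials of $\varphi$ are eigenvectors of $p$ with negative eigenvalues. Hence $\langle c^*pc\,z^l,z^l\rangle=\langle p\varphi,\varphi\rangle<0$.

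``(iii)$\Rightarrow$(i)'': Corollary \ref{thin} and Lemma \ref{artin} give $p\in\M\subseteq\Sigma$.
\end{proof}

To treat a general positive element, we compress it to the span of finitely many shifts of a monomial $z^k$. This gives a matrix whose entries are polynomials in $k$, and from which weighted averages of $p$ can be recovered exactly.

\begin{theorem}\label{average}
Let $p\in\W$ be positive, let $Q\subseteq\N^n$ be finite and let $\chi(\theta)=\sum_{\alpha\in Q}\chi_\alpha e^{i\alpha\cdot\theta}$ with $\chi_\alpha\in\C$. Then
$$\int_{[0,2\pi]^n}|\chi(\theta)|^2\sigma_\theta(p)\,\frac{d\theta}{(2\pi)^n}=\sum_{\alpha,\beta\in Q}\overline{\chi_\alpha}\chi_\beta\,p_{\alpha-\beta}\ \in\Sigma.$$
\end{theorem}
\begin{proof}
The equality is immediate from the formula for $\sigma_\theta$. For $\alpha,\beta\in Q$ let
$$H_{\alpha\beta}=(z^\alpha)^*p_{\alpha-\beta}\,z^\beta.$$
This is the component of degree zero of $(z^\alpha)^*pz^\beta$. So $H=(H_{\alpha\beta})$ is a hermitian matrix over $\C[t]$, and
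$$k!\,H_{\alpha\beta}(k)=\langle pz^{k+\beta},z^{k+\alpha}\rangle\qquad(k\in\N^n).$$
Since $p$ is positive, all matrices $H(k)$ are positive semidefinite. The principal minors of $H$ are thus real polynomials that are nonnegative on $\N^n$. By Corollary \ref{thin} they are nonnegative at every admissible ordering. So $H$ is positive semidefinite at every admissible ordering.

Now diagonalize $H$ as a hermitian form over the field $\C(t)$, say $H=L^*\Delta L$ with $L$ invertible and $\Delta$ diagonal over $F$. The entries of $\Delta$ are nonnegative at every admissible ordering, and lie in $\Sigma$ by Lemma \ref{artin}. For the column $b=(\chi_\beta z^{-\beta})_{\beta\in Q}$ over $\D$ we obtain
$$\sum_{\alpha,\beta}\overline{\chi_\alpha}\chi_\beta\,p_{\alpha-\beta}=b^*Hb=(Lb)^*\Delta(Lb)\in\Sigma.\qedhere$$
\end{proof}

\begin{corollary}\label{eps}
Let $p\in\W$ be positive.

(i) For every real $\epsilon>0$ there is some $0\neq c\in\W$ with $c^*(p+\epsilon p_0)c\in\Sigma^2\W$.

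(ii) If $p-\epsilon p_0$ is positive for some $\epsilon>0$, then $c^*pc\in\Sigma^2\W$ for some $0\neq c\in\W$.
\end{corollary}
\begin{proof}
(i) Let $\Gamma$ be the finite set of all $\gamma\neq0$ with $p_\gamma\neq0$. We have $\Gamma=-\Gamma$, since $p$ is hermitian. Let $r$ be an integer larger than all $|\gamma_i|$ with $\gamma\in\Gamma$, and put $\phi_r(\gamma)=\prod_i(1-|\gamma_i|/r)$. We use Theorem \ref{average} with $Q=\{0,\ldots,r-1\}^n$ and $\chi_\alpha=r^{-n/2}$, i.e.\ with the Fej\'er kernel, and get
$$p_0+\sum_{\gamma\in\Gamma}\phi_r(\gamma)p_\gamma\in\Sigma.$$
Taking for $\chi$ a single exponential or a sum of two, we also get $p_0\in\Sigma$ and $2p_0+p_\gamma+p_{-\gamma}\in\Sigma$ for $\gamma\in\Gamma$. We add the latter elements to the first one, with weights $(1-\phi_r(\gamma))/2$. The result is
$$p+\epsilon_rp_0\in\Sigma,\qquad\epsilon_r=\sum_{\gamma\in\Gamma}\bigl(1-\phi_r(\gamma)\bigr).$$
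Since $\epsilon_r\to0$ for $r\to\infty$ and $p_0\in\Sigma$, the claim follows.

(ii) As $p_0$ is positive, we can assume $\epsilon<1$. The element $\tilde p=p-\epsilon p_0$ has average $\tilde p_0=(1-\epsilon)p_0$. So $p=\tilde p+\frac{\epsilon}{1-\epsilon}\tilde p_0$, and we can apply (i) to $\tilde p$.
\end{proof}

\begin{remark}
(i) The assumption of Corollary \ref{eps} (ii) holds if $p$ dominates all its rotations, i.e.\ if there is a constant $C\geq1$ such that $Cp-\sigma_\theta(p)$ is positive for all $\theta$. This follows by integrating over the torus.

(ii) Let $U\subseteq\W$ be any finite-dimensional torus invariant subspace, and let $U_+$ be its cone of positive elements. If $p$ lies in the relative interior of $U_+$, then $p-\epsilon p_0\in U_+$ for small $\epsilon>0$, because $p_0\in U_+$. So Schm\"udgen's problem has a positive answer on the whole relative interior of $U_+$. In contrast to \cite{s1}, the space $U$ need not contain any elliptic operator.
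\end{remark}

\section{Denominators and Computational Aspects}

The denominators from \cite{s1} are polynomials in $N$, and the denominators for $n=1$ mentioned in the introduction are powers of $z_1$. Both kinds are homogeneous for the grading of $\W$. In our proof we have inverted the inhomogeneous elements $u-1$, and something like this cannot be avoided.

\begin{proposition}\label{nohom}
Let $p\in\R[N_1,\ldots,N_n]$, and assume $c^*pc\in\Sigma^2\W$ for some homogeneous $c=z^\gamma q(t)\neq0$. Then $p\geq0$ on $[r,\infty)^n$ for some $r$. In particular, the element \eqref{pell} has no homogeneous denominator.
\end{proposition}
\begin{proof}
Let $c^*pc=\sum_jb_j^*b_j$ with $b_j=\sum_\beta z^\beta q_{j\beta}(t)$. We compare components of degree zero and obtain from \eqref{shift}
$$w_\gamma(t)\,|q(t)|^2\,p(t+\gamma)=\sum_{j,\beta}w_\beta(t)\,|q_{j\beta}(t)|^2.$$
The finitely many functions $w_\gamma,w_\beta$ are positive when all coordinates of $t$ are large, and $q$ is nonzero on a dense set. This proves the first claim. The polynomial in \eqref{pell} equals $-1$ on the line $t_1+1=\sqrt2\,(t_2+1)$, which proves the second.
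\end{proof}

\begin{corollary}
There is an algorithm that decides, given $n$ and $p\in\mathbb Q[N_1,\ldots,N_n]$, whether $c^*pc\in\Sigma^2\W_n$ for some $0\neq c\in\W_n$. There is no algorithm that decides whether $p$ is positive.
\end{corollary}
\begin{proof}
Condition (iii) of Theorem \ref{main} is a first order sentence over $\R$ with rational coefficients, so it is decidable by Tarski's theorem. On the other hand, for $q\in\Z[t]$ the element $q(N)^2-1$ is positive if and only if $q$ has no zero in $\N^n$. This is undecidable by \cite{mat}.
\end{proof}

\section*{Some Open Questions}

The following questions are left open by our results.

\begin{itemize}
\item[1.] Does Corollary \ref{eps} (i) hold with $\epsilon=0$? This is the remaining part of Schm\"udgen's problem.
\item[2.] Can the degree of the denominator in Theorem \ref{main} be bounded in terms of $n$ and $\deg p$, when $p$ is positive?
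\item[3.] Does Theorem \ref{main} have an analogue for the invariants of other compact groups of unitary matrices whose action on $\C[z_1,\ldots,z_n]$ is multiplicity free?
\end{itemize}

\end{document}
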